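\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Res}{Res}
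\DeclareMathOperator{\adj}{adj}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Integral Points on log Fano Threefolds of Large Degree]{Integral Points of Bounded Height\\ on log Fano Threefolds of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Manin's conjecture for integral points, with the predicted leading constant, for all but finitely many deformation families of split log Fano threefolds over $\QQ$ with irreducible boundary and Picard number at most six.
\end{abstract}

\maketitle

\section{Introduction}

A Fano variety of Picard number $\rho$ with a rational point is expected to have about $cB(\log B)^{\rho-1}$ rational points of anticanonical height at most $B$, once an exceptional set has been discarded. This is Manin's conjecture~\cite{FMT}; the constant $c$ was predicted by Peyre~\cite{Peyre}. Its counterpart for integral points concerns \emph{log Fano pairs} $(X,D)$, for which $-K_X-D$ is ample. The expected formula goes back to Chambert-Loir and Tschinkel~\cite{CLTigusa}, was corrected by Wilsch~\cite{Wtoric}, and was stated as a general conjecture by Santens~\cite{Santens}.

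The known cases are of three kinds. The circle method applies in large dimension~\cite{Birch}. Harmonic analysis and dynamics apply when a group acts with a dense orbit, for instance to symmetric varieties~\cite{DRS} and to partial compactifications of vector groups~\cite{CLTvector}, semisimple groups~\cite{TBT,Chow}, and tori~\cite{Santens}. Finally, universal torsors have been used for particular pairs. This began with Wilsch's work on the blow-up of $\PP^3$ in a conic~\cite{Wilsch}, and continued with several del Pezzo surfaces~\cite{DWdP,BD,BDOW} and a series of spherical threefolds~\cite{DWsph}.

We work in the setting of~\cite{Wilsch}. Call a pair $(X,D)$ over $\QQ$ \emph{admissible} if $X$ is a smooth, projective, geometrically integral threefold that is \emph{split}, meaning $\Pic X=\Pic X_{\overline\QQ}$, if $D$ is a smooth, geometrically irreducible divisor with a real point, and if
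\[
  L=-K_X-D
\]
is ample. Let $\rho=\rk\Pic X$, let $H$ be the height attached to an adelic metric on $L$, and let $\cU$ be an integral model of $U=X-D$. The prediction is that, for a suitable $V\subset U$,
\begin{equation}\label{eq:main}
  \#\{x\in\cU(\ZZ)\cap V(\QQ)\mid H(x)\le B\}
  =(\alpha\tau_\fin\tau_\infty+o(1))\,B(\log B)^{\rho-1}.
\end{equation}
Here $\alpha$ is the effective cone constant, $\tau_\fin$ is a product of $p$-adic volumes, and $\tau_\infty$ is a volume of $D(\RR)$; see Section~\ref{sec:measures}.

\bigskip

Unlike Fano threefolds, log Fano threefolds form infinitely many deformation families, as Maeda's classification~\cite{Maeda} shows. There are infinitely many admissible families for each $\rho$ between $2$ and $6$. Our main result is that~\eqref{eq:main} holds for all but finitely many of them. It includes threefolds with finite automorphism group and with intermediate Jacobian of arbitrarily large dimension (Remark~\ref{rmk:examples}).

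The underlying observation is that a large degree $L^3$ forces a fibration whose fibers contain many integral points as soon as the height bound allows them to contain any. In Section~\ref{sec:geometry}, we use Maeda's method to sort the pairs of large degree into four types. Section~\ref{sec:measures} describes the predicted constant, and Section~\ref{sec:averages} evaluates the divisor sums that arise on the base. Sections~\ref{sec:lines} and~\ref{sec:planes} treat $\PP^1$-bundles and blow-ups of $\PP^2$-bundles by the geometry of numbers. Section~\ref{sec:quadrics} treats quadric bundles. There, one has to count representations of a number $n$ by a varying ternary quadratic form with variables as small as $\abs n^{1/2}$. This is the range of Duke's theorem~\cite{Duke}, and we need subconvexity.

\begin{theorem}\label{thm:main}
  There is an absolute constant $C$ with the following property. Let $(X,D)$ be an admissible pair with $\rho\le6$ and $L^3\ge C$. Then there is a dense open subvariety $V\subset U$ such that~\eqref{eq:main} holds for every adelic metric on $L$ and every integral model $\cU$.

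  The condition $L^3\ge C$ excludes only finitely many deformation families. Unless $X$ is a quadric bundle over $\PP^1$ with $\rho=2$, the condition $L^3\ge72$ suffices.
\end{theorem}

The proof allows arbitrary congruence conditions. In particular, $U$ satisfies strong approximation off the real place.

The theorem does not cover the families of small degree, which contain the threefold of~\cite{Wilsch} and the affine cubic threefolds. The bound on $\rho$ cannot be dropped without also proving the expected upper bound for rational points on split cubic surfaces (Remark~\ref{rmk:cubic}).

\section{Log Fano Threefolds of Large Degree}\label{sec:geometry}

Let $(X,D)$ be admissible. By adjunction, $D$ is a del Pezzo surface with $-K_D=L|_D$. We omit pull-backs of divisor classes from the notation, and write $F$ for the class of a fiber of a morphism to $\PP^1$. Two kinds of bundles will occur.

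First, let $\pi\colon X\to S$ be a $\PP^1$-bundle on whose fibers $D$ has degree~$1$. Then $D\to S$ is birational. Hence $S$ is a split del Pezzo surface of degree $11-\rho$, and $D$ is its blow-up in a finite reduced subscheme $Z$ that avoids the $(-1)$-curves. Define $M\in\Pic S$ by $-K_{X/S}=2D+M$. The bundle $\pi_*\cO(D)$ has Chern classes $-M$ and $\deg Z$, the morphism $U\to S-Z$ is a torsor under the line bundle $M$, and
\begin{equation}\label{eq:degree-ruled}
  L=D+M-K_S,\qquad L^3=K_D^2+(M-K_S)\cdot(M-2K_S).
\end{equation}

Second, let $X_0\to\PP^1$ be a $\PP^2$-bundle with a $\PP^1$-subbundle $D_0$ isomorphic to $\FF_0$ or $\FF_1$. Then $X_0-D_0$ is a torsor under a vector bundle
\[
  \cV=\cO(m_1)\oplus\cO(m_2),\qquad m_1\le m_2\le m_1+1,
\]
and $-K_{X_0}-D_0=2D_0+nF$ with $n=m_1+m_2+2$.

\begin{proposition}\label{prop:types}
  An admissible pair with $L^3\ge72$ is of one of the following types.
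  \begin{enumerate}[label=\textup{(\Roman*)}]
    \item $X$ is a $\PP^1$-bundle as above, and $M$ is nef.
    \item $X$ is the blow-up of $X_0$ in $k=\rho-2$ rational points of $D_0$ in distinct fibers, $D$ is the strict transform of $D_0$, and $m_1\ge1$. If $E=E_1+\dots+E_k$ is the exceptional divisor, then $L=2D+E+nF$.
    \item $X$ is the blow-up of $X_0$ in a section $\Gamma$ that meets $D_0$ transversally in $z$ geometric points, and $D$ is the preimage of $D_0$. If $E$ is the exceptional divisor, then $L=2D-E+nF$. Moreover, $X$ is a $\PP^1$-bundle as above over $S=\FF_e$ with $e\le1$, and the minimal section $C_e$ of $S$ satisfies
    \begin{equation}\label{eq:type3}
      D+M=E-zF,\qquad D+\mu F=E+C_e,\qquad \mu\ge m_1>z
    \end{equation}
    for an integer $\mu$.
    \item $X$ is a fibration in irreducible quadrics over $\PP^1$, its Picard group has the basis $D,F$, and $L=D+rF$ with $L^3=K_D^2+2r$.
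  \end{enumerate}
\end{proposition}

\begin{proof}
  By the cone theorem for $(X,(1-\eps)D)$, the cone of curves is spanned by finitely many contractible rays. Their contractions are defined over $\QQ$ because $X$ is split. Choose a ray on which $D$ is positive. Its curves $C$ satisfy $-K_X\cdot C=L\cdot C+D\cdot C\ge2$. By Mori's classification~\cite[Theorems~3.3 and~3.5]{Mori}, the contraction is
  \begin{enumerate}[label=(\alph*)]
    \item the blow-up of a point on a smooth threefold,
    \item a $\PP^1$-bundle over a smooth surface,
    \item a fibration in irreducible quadrics over a curve,
    \item a $\PP^2$-bundle over a curve, or
    \item the morphism to a point.
  \end{enumerate}
  In (a)--(c), both $L$ and $D$ have degree~$1$ on the contracted lines. In (c) and (d), the base is $\PP^1$, as $H^1(X,\cO_X)=0$ and $X$ is split.

  In case (e), $X$ is Fano and $L^3<(-K_X)^3\le64$ by~\cite{IP}. Case (c) gives type~IV. In case (d), either $D$ is a subbundle or $D=2L+aF$ for some $a$. In the latter case, $K_{X/\PP^1}^3=0$ gives $L^3=2-a$, so $K_D^2=L^2\cdot D=L^3+2$, which is impossible.

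  In case (a), with exceptional divisor $E'$, the center is a smooth point on the image of $D$. The class $L+E'$ is positive on all other extremal rays, so the contraction yields an admissible pair of degree $L^3+1$. Repeating this, we reach a pair in one of the cases (b)--(d). A point that is blown up cannot lie on a curve of log-anticanonical degree~$1$. This rules out (b) and (c), as well as infinitely near points. Two points in one fiber are ruled out by the line joining them. So (a) and (d) lead to type~II, where $L^3=16-k+4n$ shows that $m_1\ge1$.

  It remains to consider (b). Let $C\subset S$ be a smooth rational curve, and let $C'$ be a minimal section of $\pi^{-1}(C)\cong\FF_a$. Since $2L=-K_{X/S}+M-2K_S$, we have
  \begin{equation}\label{eq:restriction}
    (M-2K_S)\cdot C=2L\cdot C'+a\ge2.
  \end{equation}
  Thus $M$ is nonnegative on $(-1)$-curves, and hence nef if $K_S^2\le7$. If $S=\PP^2$ and $M$ is not nef, then $-4\le\deg M\le-1$ and $L^3\le19$. Outside type~I, we are left with $S=\FF_e$ and a ruling with $M\cdot F\in\{-1,-2\}$.

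  If $M\cdot F=-2$, then $M=K_S+cF$ for some $c$, and $a=0$ for all fibers of the ruling. So $\pi_*\cO(D)$ is, up to a twist, pulled back from $\PP^1$. It follows that $8-4c=M^2=4\deg Z\ge0$, and $L^3=K_D^2+2c\le12$.

  If $M\cdot F=-1$, then~\eqref{eq:restriction} gives $a=1$ and $D\cdot C'=0$ for all fibers of the ruling. Contracting these curves $C'$ exhibits $X$ as the blow-up of a $\PP^2$-bundle $X_0$ in a section $\Gamma$, and $D$ as the preimage of a subbundle $D_0$. As $D$ is smooth and irreducible, $\Gamma$ meets $D_0$ transversally in $z=8-K_D^2=\deg Z\le7$ points. From $L^3=2K_D^2-L^2\cdot E+3n$, we get $m_1\ge8$. The class $D+M-E$ is trivial on the fibers over $\PP^1$, so it is a multiple of $F$. Since $(D+M)|_D=-K_{D/S}$, intersecting with $D\cdot L$ shows that it equals $-zF$. Writing $M=-C_e+(\mu-z)F$ gives the second relation in~\eqref{eq:type3}. Comparing the two expressions for $L$ gives $2\mu=m_1+m_2+z-e$, whence $\mu\ge m_1$.
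\end{proof}

\begin{lemma}\label{lem:equation}
  In type~IV, the fiber of $U$ over $t=(t_0:t_1)$ is an affine quadric
  \[
    x^\top A(t)x+2\ell(t)^\top x+f(t)=0,\qquad x=(x_1,x_2,x_3).
  \]
  Its coefficients are integral binary forms. With $j=8-K_D^2$, the equation is homogeneous of degree $2r+j-4$ if $x_i$ has weight $r-a_i$, where $-1\le a_i\le8$ and $\sum a_i=6-j$. The forms $\delta=\det A$ and $\Delta=\delta f-\ell^\top\adj(A)\ell$ are squarefree, of degrees $j$ and $2r+2j-4$.
\end{lemma}

\begin{proof}
  The direct image of $-K_D$ on $\PP^1$ is a sum $\bigoplus_{i=1}^3\cO(a_i)$ with $h^0=9-j$ and $h^1=0$. This gives the conditions on the $a_i$. The direct image of $L$ is an extension of this sum by $\cO(r)$, which splits as $r\ge32$. It embeds $X$ as a divisor in a $\PP^3$-bundle, with $D$ at infinity. The discriminants $\delta$ and $\Delta$ of $D$ and $X$ are squarefree, since both varieties are smooth and their fibers have corank at most~$1$. The conic bundle $D$ has $j$ singular fibers, and $\deg\delta=j$ determines the other degrees.
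\end{proof}

\begin{lemma}\label{lem:bounded}
  The admissible pairs of bounded degree lie in finitely many deformation families.
\end{lemma}

\begin{proof}
  If $L^3$ is bounded, then so is $K_X\cdot L^2=-L^3-K_D^2$. By~\cite{KM}, smooth polarized varieties for which these two numbers are bounded form a bounded family. The divisor $D$ has degree $L^2\cdot D\le9$.
\end{proof}

\begin{remark}\label{rmk:examples}
  Let $D$ be any del Pezzo surface over $\QQ$ with a real point and a conic bundle $x^\top A(t)x=0$ over $\PP^1$. For every $f$ of degree $2r+j-4$ with $r\ge36$ and $\delta f$ squarefree, the equation $x^\top A(t)x+f(t)=0$ defines a pair of type~IV with boundary $D$. Its intermediate Jacobian has dimension $r+j-3$, and its automorphism group is finite if $K_D^2\le5$.
\end{remark}

\section{Heights, Measures, and the Predicted Constant}\label{sec:measures}

\subsection{Heights and Tamagawa measures}

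Fix an adelic metric on $\omega_X(D)$. If $\theta$ is a rational $3$-form that generates $\omega_X$ at $x\in U(\QQ)$, then $H(x)=\prod_v\norm{\theta(x)}_v$. Following~\cite{CLTigusa}, local generators $\theta$ of $\omega_X(D)$ define measures
\[
  \tau_p=\frac{\abs\theta_p}{\norm\theta_p}\quad\text{on }U(\QQ_p),\qquad
  \tau_D=\frac{\abs{\Res\theta}}{\norm\theta_\infty}\quad\text{on }D(\RR).
\]
Let $\Omega=\prod_p\Omega_p$ be a compact open subset of $U(\bA_\fin)$, such as $\prod_p\cU(\ZZ_p)$. We shall count the points of $V(\QQ)\cap\Omega$, and we set
\[
  \tau_\fin=\prod_p\Bigl(1-\frac1p\Bigr)^{\rho-1}\tau_p(\Omega_p),\qquad \tau_\infty=2\tau_D(D(\RR)).
\]
Implied constants may depend on $(X,D)$, on the metric, and on $\Omega$.

Multiplying the metric by a constant multiplies $H$ and divides the measure by that constant. By approximation, we may therefore assume that the real metric is smooth. By cutting $\Omega$ into small pieces, we may also choose the metrics on $\Omega_p$ as we please for finitely many $p$.

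\subsection{Fibrations}

Let $S$ be $\PP^1$ or a split del Pezzo surface, with an adelic metric on $\omega_S$. It has an anticanonical height $H_S$, local measures $\tau_{S,v}$, and the Tamagawa measure $\tau_S=\tau_{S,\infty}\prod_p(1-1/p)^{\rk\Pic S}\tau_{S,p}$. For $S=\PP^j$ and a continuous function $\phi$ on $S(\bA)$, the theorem of Schanuel and Peyre~\cite{Peyre} states that
\begin{equation}\label{eq:schanuel}
  \sum_{H_S(s)\le Y}\phi(s)=\Bigl(\frac1{j+1}\int\phi\diff\tau_S+o(1)\Bigr)Y.
\end{equation}

Given a fibration $X\to S$, we obtain a metric on $\omega_{X/S}(D)$, and hence measures $\tau_{s,p}$ and $\tau_{D_s}$ on the smooth fibers $(X_s,D_s)$. Write $\Omega_s$ for the fiber of $\Omega$, and put
\[
  \sigma_p(s)=\tau_{s,p}(\Omega_p\cap X_s),\qquad \sigma_\infty(s)=2\tau_{D_s}(D_s(\RR)).
\]
By Fubini's theorem,
\begin{equation}\label{eq:fubini}
  \tau_p(\Omega_p)=\int\sigma_p\diff\tau_{S,p},\qquad \tau_\infty=\int\sigma_\infty\diff\tau_{S,\infty}.
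\end{equation}
Let $\theta$ be a regular form of top degree on $U_s$ with a pole of order $a+1\ge2$ everywhere along $D_s$. Integration transversal to $D_s$ gives
\begin{equation}\label{eq:volume}
  \int_{\norm\theta_\infty\le\Psi}\abs\theta=\Bigl(\frac{\sigma_\infty(s)}a+o(1)\Bigr)\Psi\qquad(\Psi\to\infty),
\end{equation}
uniformly in compact families of smooth fibers.

\subsection{The constant \texorpdfstring{$\alpha$}{alpha}}

Normalize the measure $\diff\beta$ on $\Pic(X)^\vee_\RR$ by the lattice $\Pic(X)^\vee$. Then $\alpha$ is the volume of
\[
  \Pi=\{\beta\in\Eff(X)^\vee\mid L\cdot\beta=1\}
\]
for the measure $\diff\beta/\diff(L\cdot\beta)$.

\begin{lemma}\label{lem:cones}
  The effective cone is generated by $D$ and $\Eff(S)$ in type~I, by $D$, $F$, the $E_i$, and the $F-E_i$ in type~II, by $D,E,F,C_e$ in type~III, and by $D,F$ in type~IV.
\end{lemma}

\begin{proof}
  In types I and II, the vector groups $H^0(S,M)$ and $H^0(\PP^1,\cV)$ act on $X$ by translations, transitively on the general fiber of $U$. By Borel's fixed point theorem, every effective divisor is equivalent to an invariant one, whose components are $D$ or vertical.

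  In type III, the dual of the stated cone has the four rays
  \[
    (F\cdot\beta,\,C_e\cdot\beta,\,E\cdot\beta)=(0,0,1),\ (0,1,0),\ (1,\mu,0),\ (1,0,\mu).
  \]
  Each is represented by curves covering a dense subset of $X$. For the first three, take the fibers of $\pi$, the lines in the fibers of $X_0$, and the sections of $\cV$. For the last one, take sections of $U$ over general curves of class $C_e+eF$, on which $M$ has degree $\mu-z>0$.

  In type IV, let $aD+bF$ be the class of a prime divisor other than $D$. Then $a\ge0$, and intersecting with $D\cdot L$ gives $a(K_D^2-2r)+2b\ge0$. Hence $b\ge0$.
\end{proof}

\subsection{All the heights}

Following Peyre~\cite{PeyreAll}, choose heights $H_A$ for $A$ in a basis of $\Pic X$, and define $h(x)\in\Pic(X)_\RR^\vee$ by $A\cdot h(x)=\log H_A(x)$. We use the same notation on $S$. For a continuous function $f\ge0$ on $\Pic(X)^\vee_\RR$, consider the formula
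\begin{equation}\label{eq:weighted}
  \sum_{\substack{x\in V(\QQ)\cap\Omega\\H(x)\le B}}f\Bigl(\frac{h(x)}{\log B}\Bigr)
  =\Bigl(\tau_\fin\tau_\infty\int_\Pi f+o(1)\Bigr)B(\log B)^{\rho-1}.
\end{equation}
Our aim is the case $f=1$. If~\eqref{eq:weighted} holds for all $\Omega$, it remains true when $V$ is shrunk, because proper subvarieties have $\tau_p$-measure zero.

\begin{lemma}\label{lem:patching}
  Let $W_1$ and $W_2$ be open sets covering $\Eff(X)^\vee-\{0\}$. If~\eqref{eq:weighted} holds for all $f$ with compact support in $W_1$ or in $W_2$, then it holds for $f=1$.
\end{lemma}

\begin{proof}
  Remove divisors generating $\Eff(X)$ from $V$. Then $h(x)/\log B$ lies within $o(1)$ of the compact set $\{\beta\in\Eff(X)^\vee\mid L\cdot\beta\le1\}$. A small neighborhood of $0$ is negligible, as only $B^{O(\eps)}$ rational points have height at most $B^\eps$. Now use a partition of unity.
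\end{proof}

\section{Averages over the Projective Line}\label{sec:averages}

We represent $t\in\PP^1(\QQ)$ by a primitive vector and write $T=\max\{\abs{t_0},\abs{t_1}\}$, so that $H_{\PP^1}(t)=T^2$. Two facts will be used repeatedly. A convex set of area $A$ that contains the origin contains
\begin{equation}\label{eq:convex}
  O(1+A/\covol\Lambda)
\end{equation}
primitive vectors of a plane lattice $\Lambda$. Together with Roth's theorem, this shows that for an algebraic point $\gamma\in\PP^1(\RR)$ and every $\eps>0$,
\begin{equation}\label{eq:roth}
  \#\{t\ne\gamma\mid T\le T_0,\ \operatorname{dist}(t,\gamma)\le\eps\}\ll\min\{1+\eps T_0^2,\ \eps T_0^{2+o(1)}\}.
\end{equation}

Let $b\ne0$ be an integral binary form with pairwise non-proportional primitive linear factors $\ell_1,\dots,\ell_k$, where $0\le k\le4$. It may have other factors as well. Let $\Sigma$ be a finite set of places containing $\infty$ and the primes modulo which two of the $\ell_i$ are proportional. We only sum over $t$ with $b(t)\ne0$, and we put
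\[
  \lambda_v(t)=\log\bigl(2+\norm t_v^{\deg b}/\abs{b(t)}_v\bigr),\qquad
  \nu(t)=\prod_i\#\{d\ge1:d\mid\ell_i(t)\}.
\]

A \emph{weight} is given by nonnegative functions $g_v(t)$ on $\PP^1(\QQ_v)$ for $v\in\Sigma$ and $g_p(t,e)$ on $\PP^1(\QQ_p)\times\ZZ_{\ge0}^k$ for $p\notin\Sigma$. They are required to be continuous away from the zeros of $b$ and to satisfy the following conditions.
\begin{enumerate}[label=(\roman*)]
  \item For $v\in\Sigma$, we have $g_v\ll\lambda_v$.
  \item For $p\notin\Sigma$, we have $g_p(t,e)=0$ unless $e_i\le v_p(\ell_i(t))$ for all $i$. In that case, $g_p(t,e)$ is $1+O(1/p)$ if $p\mid b(t)$, and $1+O(1/p^2)$ otherwise.
\end{enumerate}
For a $k$-tuple $d$ of positive integers prime to $\Sigma$, set
\[
  w(t,d)=\prod_{v\in\Sigma}g_v(t)\prod_{p\notin\Sigma}g_p(t,v_p(d)),
\]
and write $g_p(t)=\sum_eg_p(t,e)$ for $p\notin\Sigma$.

\begin{lemma}\label{lem:average}
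  For a Riemann integrable function $f$ with compact support in $\RR^{k+1}$,
  \[
    \sum_{t,d}\frac{w(t,d)}{T^2}f\Bigl(\frac{\log T}{\log B},\frac{\log d_1}{\log B},\dots,\frac{\log d_k}{\log B}\Bigr)
    =\Bigl(c\int_{0\le u_i\le u_0}f(u)\diff u+o(1)\Bigr)(\log B)^{k+1},
  \]
  where $c=\int g_\infty\diff\tau_{\PP^1,\infty}\prod_p(1-1/p)^{k+1}\int g_p\diff\tau_{\PP^1,p}$.
\end{lemma}

\begin{proof}
  We first truncate the weight. If the conditions $d_i\mid\ell_i(t)$ have a primitive solution, they define a lattice of index $\gg d_1\cdots d_k$. To bound $\nu(t)$, it suffices to count divisors $d_i\ll T^{1/2}$. By~\eqref{eq:convex}, the sum of $\nu(t)$ over those $t$ with $T\le T_0$ that lie in a sector of angle $\eps$ is
  \begin{equation}\label{eq:sector}
    \ll T_0^{k/2}+\eps T_0^2(\log T_0)^k.
  \end{equation}

  We also use the Nair--Tenenbaum bound for binary forms~\cite{dlBT}. Let $b_j$ be the distinct irreducible factors of $b$, and let $\varrho_j(p)$ be the number of zeros of $b_j$ in $\PP^1(\FF_p)$. Uniformly in multiplicative functions $f_j\ge0$ bounded by a fixed power of the divisor function,
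  \[
    \sum_{T\le T_0}\prod_jf_j(\abs{b_j(t)})\ll T_0^2\exp\Bigl(\sum_j\sum_{p\le T_0}\frac{\varrho_j(p)(f_j(p)-1)}p\Bigr).
  \]
  It follows that $\sum_{T\le T_0}\nu(t)G(t)\ll T_0^2(\log T_0)^k$ if $G(t)$ is one of
  \[
    \prod_{p\in\Sigma}\lambda_p(t)^4\prod_{p\mid b(t)}\Bigl(1+\frac{O(1)}p\Bigr),\qquad
    \prod_{p\mid b(t),\ p>P}\Bigl(1+\frac{P^{1/2}}p\Bigr),\qquad\lambda_\infty(t)^4,
  \]
  uniformly in $P$. For the last function, apply~\eqref{eq:sector} to dyadic sectors around the zeros of $b$, down to the angle $(\log T_0)^{-A}$ with $A$ large. In the remaining sectors, use $\lambda_\infty\ll\log T_0$ and the Cauchy--Schwarz inequality.

  In particular, $w$ has bounded mean square over the pairs $(t,d)$. We may thus discard any set of $t$ that has small density when weighted by $\nu$. This applies to those $t$ for which $\sum_{p\mid b(t),\,p>P}1/p>P^{-1/4}$, with $P$ large. It also applies to those close to a zero of $b$ at $\infty$ or at a prime $p\le P$. Since the Euler factors of $c$ are $1+O(1/p^2)$, we may assume that $g_p(t,e)=1$ on its support for $p>P$, and that the other $g_v$ are step functions vanishing near the zeros of $b$.

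  We are left with counting pairs $(t,d)$ of the following kind. The vector $t$ lies in a fixed sector and residue class, with $T_0<T\le(1+\eps)T_0$. Each $d_i$ is a divisor of $\ell_i(t)$ without prime factors up to $P$, and $\log d_i/\log T_0$ lies in an interval $I_i\subset[0,1]$. Here the part of $\ell_i(t)$ without prime factors up to $P$ is $\asymp T_0$. As in~\eqref{eq:sector}, pairs for which some $d_i$ is within a factor $T_0^\eps$ of $T_0^{1/2}$ make up a proportion $O(\eps)$. Passing to complementary divisors, we may therefore assume that $I_i\subset[0,1/2-\eps]$.

  We now argue as Daniel~\cite{Daniel}. Detect primitivity by M\"obius inversion over $m\mid t$; the terms with $m>T_0^\eps$ contribute $O(T_0^{2-\eps+o(1)})$. For the others, the lattice defined by $m\mid t$ and $d_i\mid\ell_i(t)$ has a shortest vector $y$ with $\abs y\ll T_0^{1-\eps}$, and it is counted with an error $O(T_0/\abs y)$. A given $y$ arises from at most $T_0^{o(1)}$ choices of $(m,d)$, or from at most $T_0^{1/2+o(1)}$ if some $\ell_i(y)$ vanishes. So the total error is again $O(T_0^{2-\eps+o(1)})$.

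  The main term is the number of $t$, multiplied by the sum of $\prod_{p^a\|d_1\cdots d_k}(p^a+p^{a-1})^{-1}$ over pairwise coprime $d_i$. This sum is asymptotic to
  \[
    (\log T_0)^k\prod_i\abs{I_i}\prod_{p\le P}\Bigl(1-\frac1p\Bigr)^k\prod_{p>P}\Bigl(1-\frac1p\Bigr)^k\Bigl(1+\frac{kp}{p^2-1}\Bigr).
  \]
  The last factor is the mean of $g_p$ on $\PP^1(\QQ_p)$. The lemma follows from~\eqref{eq:schanuel} and partial summation.
\end{proof}

From now on, $\Sigma$ is taken so large that all varieties, metrics, and sets $\Omega_p$ under consideration have good reduction outside $\Sigma$. We call $t$ \emph{regular} if it lies in a fixed large compact subset of $\prod_{v\in\Sigma}\{t\in\PP^1(\QQ_v)\mid b(t)\neq 0\}$. By Lemma~\ref{lem:average}, enlarging this set makes the share of the irregular $t$ arbitrarily small, for any given weight.

\section{Integral Points on \texorpdfstring{$\PP^1$}{P1}-Bundles}\label{sec:lines}

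Let $(X,D)$ be of type I or III with $\rho\le6$, so that $S$ has degree at least~$5$. Let $\eta(s)$ be the distance from $s\in S(\RR)$ to $Z(\RR)$, with $\eta=1$ if $Z(\RR)$ is empty.

We need the distribution of the rational points of $S$ with respect to all heights, with a singular weight and infinitely many local conditions. For continuous weights, related results are known for toric varieties~\cite{TTT} and, for the anticanonical height, in degree~$5$~\cite{dlB,BDW}. We use conic bundles, in the manner of~\cite{dlB,dlBB,FLS}.

\begin{lemma}\label{lem:surface}
  There is a dense open $S^\circ\subset S-Z$ with the following property. Let $\phi=\prod_v\phi_v\ge0$, where $\phi_\infty\ll1/\eta$ is continuous outside $Z$, each $\phi_p$ is locally constant on $S(\QQ_p)$, and $\phi_p$ is the indicator function of the points not reducing to $Z$ for almost all $p$. Then, for continuous $f$ with compact support,
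  \[
    \sum_{s\in S^\circ(\QQ)}\frac{\phi(s)}{H_S(s)}f\Bigl(\frac{h(s)}{\log B}\Bigr)
    =\Bigl(\int\phi\diff\tau_S\int_{\Eff(S)^\vee}f+o(1)\Bigr)(\log B)^{\rk\Pic S}.
  \]
\end{lemma}

\begin{proof}
  Suppose first that $S\ne\PP^2$. Let $S^\circ$ be the complement of the $(-1)$-curves and of those fibers of conic bundles that meet $Z$.

  \emph{Upper bounds.} A conic bundle $t\colon S\to\PP^1$ exhibits $S$ as the blow-up of a ruled surface $\PP(\cW)$ in $k=8-K_S^2\le3$ rational points. They lie over the zeros of linear forms $\ell_i$; call the exceptional curves $G_i$. Let $b$ be the product of the $\ell_i$ and a form cutting out $t(Z)$. The rational points $s$ of a smooth fiber correspond to pairs $\pm x$ of primitive vectors in a Euclidean lattice $\cW_t$, which we scale to covolume~$1$. The relative height $H'=H_S/T^2$ satisfies
  \[
    H'(s)\asymp\abs x^2\Big/\prod_iH_{G_i}(s),\qquad H_{G_i}(s)\asymp d_ie_i.
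  \]
  Here $d_i=\gcd(\ell_i(t),\mu_i(x))$ for a primitive linear form $\mu_i$ on $\cW_t$ modulo $\ell_i(t)$, and the real factor satisfies $1\ll e_i\ll T/\abs{\ell_i(t)}$.

  Fix the $d_i$ and the dyadic sizes of the $e_i$, at most one of which is large. This confines $x$ to a sublattice of index $\gg\prod d_i$ and to sectors of angle $\ll1/\prod e_i$. By~\eqref{eq:convex}, the fiber has $O(\nu(t)\lambda_\infty(t)Y)$ points with $H'\le Y$, for $Y\gg1$. Next, let $\eta(t)$ be the distance from $t$ to $t(Z(\RR))$. The points with $\eta(s)\le\eps$ lie in sectors of angle $O(\eps)$, and they exist only if $\eta(t)\ll\eps$. As $Z$ avoids the singular fibers, summing over dyadic $\eps$ gives
  \begin{equation}\label{eq:fiber-bound}
    \sum_{t(s)=t,\ H'(s)\le Y}\phi(s)\ll\nu(t)\bigl(\lambda_\infty(t)Y+1/\eta(t)\bigr).
  \end{equation}
  By~\eqref{eq:roth}, the sum of $\nu(t)/\eta(t)$ over $T\le T_0$ is $O(T_0^{2+o(1)})$. In any range where $H'\gg T^{1/4}$, the second term of~\eqref{eq:fiber-bound} therefore contributes $O(1)$ to the sum in the lemma.

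  On each of our surfaces, $-2K_S$ is the sum of five conic classes and an effective divisor. So every point outside the $(-1)$-curves satisfies $T^{5/2}\ll H_S(s)$ for one of the conic bundles. It follows that
  \begin{equation}\label{eq:linear-growth}
    \#\{s\in S(\QQ)\text{ outside the $(-1)$-curves}\mid H_S(s)\le Y\}\ll Y^{1+o(1)}.
  \end{equation}
  By~\eqref{eq:fiber-bound} and Lemma~\ref{lem:average}, the points with $H_S\le B^\eps$ contribute $O((\eps\log B)^{k+2})$. Using a partition of unity, we may thus fix a conic bundle and assume that $f$ is supported where $9F\cdot\beta<-4K_S\cdot\beta$. Then $H'\ge T^{1/4}B^{2\eps}$ for all small $\eps$. By~\eqref{eq:fiber-bound} again, we may assume that $t$ is regular.

  \emph{The lattices.} Now let $d_i$ denote the part of $\gcd(\ell_i(t),\mu_i(x))$ prime to $\Sigma$. Let $\Lambda$ be the lattice defined by $d_i\mid\mu_i(x)$, rescaled to covolume~$1$. Then $H'(s)$ is comparable to the squared length of $x$ in $\Lambda$. For points with given $t$ and $d$ and with $H'\asymp Y$, the vector $h(s)/\log B$ is within $o(1)$ of the class $\beta$ defined by
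  \[
    (F\cdot\beta,\ G_i\cdot\beta,\ -K_{S/\PP^1}\cdot\beta)=(\log T,\ \log d_i,\ \log Y)/\log B.
  \]
  There are $O(Y)$ such points, and none in $S^\circ$ if $C\cdot\beta<-\eps$ for a $(-1)$-curve $C$. At the cost of a relative error $O(\eps)$, we may assume that $C\cdot\beta\ge\eps$ for all $(-1)$-curves.

  We claim that, apart from a negligible set of $t$, all nonzero vectors of $\Lambda$ have squared length $\gg B^\eps/Y$. Such a vector represents a point $s'$ of the fiber, with its own tuple $d'$, and its squared length is
  \begin{equation}\label{eq:short}
    \gg H'(s')\prod_i\frac{d_id_i'}{\gcd(d_i,d_i')^2}.
  \end{equation}
  If $s'$ is outside the $(-1)$-curves, this is $\gg B^{-\eps}$ unless $H_S(s')\le T^2B^{-\eps}$. By~\eqref{eq:linear-growth}, the latter happens for only $O(T_0^2B^{-\eps+o(1)})$ values of $t$ with $T\le T_0$. Otherwise, $s'$ lies on a $(-1)$-curve $C$, which is a section. Then $H'(s')\asymp1/T$, and $d_i'$ is $\asymp T$ or $\asymp1$ according to whether $C$ meets $G_i$ or not. Let $G_i^C$ be the component of the $i$-th singular fiber that does not meet $C$. The relation
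  \[
    -K_{S/\PP^1}=2C+F-\sum_iG_i^C
  \]
  shows that~\eqref{eq:short} is $\asymp B^{2C\cdot\beta}/Y$. This proves the claim.

  \emph{The main term.} The points with given $t$ and $d$ and with $\phi_p=1$ for $p\notin\Sigma$ correspond to the primitive vectors of $\Lambda$ that avoid $O(1)$ sublattices of index $p$ for each $p\mid b(t)$ outside $\Sigma$. At the places in $\Sigma$, we approximate $\phi_v$ and the metric by step functions, uniformly for regular $t$. By the claim, inclusion--exclusion counts these vectors with an error $O(YB^{-\eps/2+o(1)})$. Hence the sum of $\phi(s)$ over the points with $H'\le Y$ is
  \[
    \bigl(\tfrac12w(t,d)+o(1)\bigr)Y
  \]
  uniformly, with a coefficient $w(t,d)$ independent of $Y$. Letting $Y\to\infty$ in~\eqref{eq:schanuel} identifies $w(t,d)$: it is the Tamagawa integral of $\phi$ over the adelic points of the fiber that have the given $d$.

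  The local factor of $w$ at $p\notin\Sigma$ is $1-1/p^2$ if $p\nmid b(t)$, and $1+O(1/p)$ otherwise. So $w$ is a weight, once it is cut off near the zeros of $b$. The classes $F$, $G_i$, and $K_{S/\PP^1}$ span a sublattice of index~$2$ in $\Pic S$, which accounts for the factor $\frac12$. Partial summation in $Y$, Lemma~\ref{lem:average}, and Fubini's theorem now give the formula.

  \emph{The plane.} For $S=\PP^2$, choose coordinates with $x_0\ne0$ on $Z$, and remove the lines joining $Z$ to $(0:0:1)$. Consider the points with coordinates at most $Y$. By Ekedahl's sieve~\cite{Ekedahl}, the proportion that reduce to $Z$ modulo some $p>P$ tends to $0$ as $P\to\infty$. The number with $\eta\le\eps$ is $O(\eps^2Y^3)$ if $\eps\ge1/Y$. If $\eps<1/Y$, it is $O(\eps Y^{2+o(1)})$ by~\eqref{eq:roth}, since a ratio $x_1/x_0$ of height $T$ comes from $O(Y/T)$ such points. So the sum of $1/\eta$ over the points with $\eta\le\eps$ is $O(\eps Y^3+Y^{2+o(1)})$. We may thus replace $\phi$ by a continuous function and apply~\eqref{eq:schanuel}.
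\end{proof}

\begin{proposition}\label{prop:lines}
  In type~I, formula~\eqref{eq:weighted} holds for $f=1$. In type~III, it holds for all $f$ with compact support in $W_1=\{\beta\mid E\cdot\beta>zF\cdot\beta\}$.
\end{proposition}

\begin{proof}
  Let $V$ be the preimage of $S^\circ$ in $U$. Metrize $M$, and take the metrics on $\omega_{X/S}(D)$ over $\Omega_p$ to be induced by $\omega_{U/S}=M^{-1}$. On the fiber over $s\in S^\circ(\QQ)$, we then have
  \[
    H(x)=H_S(s)H_M(s)R(x),\qquad R(x)\asymp\norm{1_D(x)}_\infty^{-1}\gg1.
  \]
  Put $Y=B/H_S(s)$ and $R_0=Y/H_M(s)$, and measure lengths on the line $U_s(\RR)$ by the metric of $M$. By compactness, $\Omega$ is invariant under a fixed multiple of the integral translations. So $U_s(\QQ)\cap\Omega$ is a union of $O(1)$ arithmetic progressions, and an interval of length $l$ contains
  \[
    l\,H_M(s)\prod_p\sigma_p(s)+O(1)
  \]
  of its points.

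  Over a point of $Z$, the divisor $D$ has the equation $u_0y_0+u_1y_1=0$, where $u_0,u_1$ are local coordinates on $S$ and $(y_0:y_1)$ is the fiber coordinate. Hence $\{R\le R_0\}$ is contained in an interval of length $O(R_0/\eta(s))$, and $\sigma_\infty\ll1/\eta$. In particular, Lemma~\ref{lem:surface} applies to $\phi=\prod_v\sigma_v$.

  A fiber contributes only if $R_0\gg1$. This confines $h(s)/\log B$ to a bounded set, because $M-K_S$ is ample. It also contributes only if $Y\gg1$. In type~I, this follows from $H_M\gg1$. In type~III, the support of $f$ and~\eqref{eq:type3} even give $Y\ge B^\eps$. So every fiber contributes $O(Y/\eta(s))$. By Lemma~\ref{lem:surface}, the fibers with $\eta(s)<\eps$ or $R_0<B^\eps$ contribute $O(\eps B(\log B)^{\rho-1})$.

  On the remaining fibers, $\{R\le R_0\}$ lies between two intervals of length $(\sigma_\infty(s)+o(1))R_0$, as in~\eqref{eq:volume}. Such a fiber thus contains $(\phi(s)+o(1))Y$ points. For all but $o(Y)$ of them, $h(x)/\log B$ is within $o(1)$ of the class $\beta$ with $\pi_*\beta=h(s)/\log B$ and $L\cdot\beta=1$. Summing over $s$ with Lemma~\ref{lem:surface} and~\eqref{eq:fubini} gives~\eqref{eq:weighted}, with $\Pi$ replaced by
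  \[
    \{\beta\mid\pi_*\beta\in\Eff(S)^\vee,\ D\cdot\beta\ge0,\ L\cdot\beta=1\}.
  \]
  By Lemma~\ref{lem:cones}, this set equals $\Pi$ in type~I, and it agrees with $\Pi$ inside $W_1$ in type~III.
\end{proof}

\begin{remark}\label{rmk:cubic}
  Let $S$ be a smooth split cubic surface, and let $U$ be the total space of $M=-mK_S$ with $m$ large. This gives pairs of type~I with $\rho=8$. For them, the fiberwise count above and~\eqref{eq:main} would imply that a dense open subset of $S$ has $O(Y(\log Y)^7)$ rational points of height at most $Y$. To our knowledge, this is open for every smooth cubic surface.
\end{remark}

\section{Integral Points on Blow-ups of \texorpdfstring{$\PP^2$}{P2}-Bundles}\label{sec:planes}

Let $(X,D)$ be of type II with $k\le4$, or of type III. In type~II, let $b=\ell_1\cdots\ell_k$ cut out the fibers containing the centers, and take $f=1$. In type~III, let $b$ cut out the image of $\Gamma\cap D_0$, and let $f$ have compact support in
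\[
  W_2=\{\beta\mid E\cdot\beta<(D+m_1F)\cdot\beta\}.
\]
Let $V\subset U$ be the complement of $E$ and of the fibers with $b(t)=0$.

As $H^1(\PP^1,\cV)=0$, the variety $X_0-D_0$ is the total space of $\cV$. Its fiber over $t$ has coordinates $x=(x_1,x_2)$, and we put $\xi_i=x_i/T^{m_i}$. As a section of $\omega_{X_t}(D_t)$, the form $\theta=\diff x_1\wedge\diff x_2$ has the divisor $-2D\mp E$, with the upper sign in type~II. Use the metrics on $\cO(E)$ coming from the blow-up over $\ZZ$, and choose $\norm\theta_p=\norm{1_E}_p^{\mp1}$ on $\Omega_p$. Then
\begin{equation}\label{eq:height-planes}
  H=T^n\,d(x)^{\pm1}\,\psi(t,\xi),\qquad d(x)=\prod_p\norm{1_E(x)}_p^{-1},\qquad\psi\asymp(1+\abs\xi)^2\eta.
\end{equation}
Here $\eta=\norm{1_E}_\infty$ is comparable to the distance in $X_0(\RR)$ from the center of the blow-up.

\begin{lemma}\label{lem:area}
  The area $v(t,\Psi)$ of $\{\xi\mid\psi(t,\xi)\le\Psi\}$ is $O(\lambda_\infty(t)\Psi)$. For regular $t$, it is $(\frac12\sigma_\infty(t)+o(1))\Psi$ as $\Psi\to\infty$, and it is $O(\Psi^2)$ for $\Psi\le1$. In type~II, it vanishes unless $\Psi\gg1$.
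\end{lemma}

\begin{proof}
  On a dyadic annulus $1+\abs\xi\asymp R$, the set where $\eta\le\eps$ has area $O(\eps R^2)$. So this annulus contributes $O(\min\{R^2,\Psi\})$. Let $\eps_t\le1$ be the distance from $t$ to the real zeros of $b$. Then $\eta\gg\eps_t$ on all but $O(1)$ annuli; in type~III, this uses that $\Gamma$ is transversal to $D_0$. Apart from these annuli, only those with $R^2\ll\Psi/\eps_t$ contribute. This gives the first bound. The asymptotic formula is~\eqref{eq:volume}. The other claims follow from~\eqref{eq:height-planes}, as $\eta\gg1/(1+\abs\xi)$ in type~II.
\end{proof}

Formula~\eqref{eq:height-planes} defines $H$ on $\Omega_t\times\RR^2\subset\bA^2$. We extend $h$ to this set by $H_F=T$, $H_E=d(x)/\eta$, and $H_D=\norm{1_D}_\infty^{-1}$ in type~III.

\begin{lemma}\label{lem:integral}
  It suffices to prove~\eqref{eq:weighted} with its left-hand side replaced by
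  \[
    \sum_t\int_{\{x\in\Omega_t\times\RR^2\mid H(x)\le B\}}f\Bigl(\frac{h(x)}{\log B}\Bigr)\diff x.
  \]
\end{lemma}

\begin{proof}
  In type II, the bundle $\cV$ acts on $X$ by translations and preserves $D$, $E$, and $\theta$. So $\Omega_t$ and $d(x)$ are invariant under $N\widehat\ZZ^2$ for a fixed $N$. A bounded real translation of $x$ moves $\xi$ by $O(1/T)$. It changes $\psi$ by a bounded factor, which tends to $1$ as $T\to\infty$. The claim follows, since the fibers with bounded $T$ contribute $O(B)$.

  In type III, fix $t$ and $d=d(x)$. On the support of $f$, all variables are at most $B^{O(1)}$, and
  \[
    d\le B^{-2\eps}(1+\abs\xi)\,\eta\,T^{m_1}
  \]
  for some $\eps>0$. On a square of side $dB^\eps$ in the $x$-plane that meets this support, $\psi$, $\eta$, and $H_D$ are therefore constant up to factors $1+o(1)$.

  The rational points of $\Omega_t$ with $d(x)=d$ are defined by congruences modulo $Nd$, together with $x\not\equiv\Gamma(t)\pmod{pd}$ for all $p\nmid b(t)$ outside $\Sigma$. We count them in such a square by a sieve. The primes $P<p\le B^{\eps/2}$ remove a proportion $O(1/P)$. A larger prime must divide the numerator of the first coordinate of $x-\Gamma(t)$. For all but one $x_1$, this leaves $O(1)$ primes, and each of them determines $x_2$ modulo $pd$. So these primes remove a proportion $o(1)$. The number of points in the square is thus asymptotic to the adelic volume. As $f$ is continuous, the claim follows.
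\end{proof}

\begin{proposition}\label{prop:planes}
  Formula~\eqref{eq:main} holds in type~II with $k\le4$ and in type~III.
\end{proposition}

\begin{proof}
  Write $\tau_t=\prod_p\tau_{t,p}=d(x)^{\mp1}\diff x$. For $x\in\Omega_t$, the real points with $H\le B$ form a set of area $T^{n-2}v(t,\Psi)$, where $\Psi=BT^{-n}d(x)^{\mp1}$. Apart from the factor $f$, the expression in Lemma~\ref{lem:integral} is therefore
  \begin{equation}\label{eq:planes}
    B\sum_t\frac1{T^2}\int_{\Omega_t}\frac{v(t,\Psi)}\Psi\diff\tau_t.
  \end{equation}

  In type II, sort $x\in\Omega_t$ by the numbers $d_i=\prod_{p\notin\Sigma}\norm{1_{E_i}(x)}_p^{-1}$. Let $p\notin\Sigma$. A point of $\Omega_p$ either lies in $\ZZ_p^2$, or it has denominator $p^e>1$ and is congruent to the $i$-th center modulo $p^e$ for some $i$. The second case requires $p^e\mid\ell_i(t)$. These points have $v_p(d_i)=e$ and Haar measure $p^e-p^{e-1}$, hence $\tau_{t,p}$-measure $1-1/p$. For $p\in\Sigma$, the same description holds up to bounded factors and gives $\sigma_p\ll\lambda_p$. We obtain a weight $w(t,d)$ with $g_v=\sigma_v$ for all $v$.

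  Only pairs with $T^n\prod d_i\ll B$ contribute. By Lemmas~\ref{lem:area} and~\ref{lem:average}, we may assume that $t$ is regular and $\Psi\ge B^\eps$, and then replace $v(t,\Psi)/\Psi$ by $\frac12\sigma_\infty(t)$. With~\eqref{eq:fubini}, we get the main term
  \[
    \tau_\fin\tau_\infty B(\log B)^{k+1}\cdot\tfrac12\vol\{u\mid0\le u_i\le u_0,\ nu_0+u_1+\dots+u_k\le1\}.
  \]
  As $L=2D+E+nF$, Lemma~\ref{lem:cones} shows that the last factor is $\alpha$.

  In type III, we apply Lemma~\ref{lem:average} with $k=0$. Let $p\notin\Sigma$. If $p\mid b(t)$, then $p\nmid d(x)$ and $\sigma_p(t)=1$. Otherwise, the set where $v_p(d(x))=e$ has $\tau_{t,p}$-measure $p^{-e}(1-1/p^2)$, and $\sigma_p(t)=1+1/p$. For $p\in\Sigma$, this set has measure $O(p^{-e})$. Summing $1/d$ over the integers prime to $\Sigma$ and $b(t)$, we find that for every bounded interval $I\subset[0,\infty)$,
  \[
    \tau_t\Bigl\{x\in\Omega_t\Bigm|\frac{\log d(x)}{\log B}\in I\Bigr\}
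    =\Bigl(\abs I\prod_p\Bigl(1-\frac1p\Bigr)\sigma_p(t)+o(1)\Bigr)\log B,
  \]
  uniformly for $T\le B^{O(1)}$. The factors $(1-1/p)\sigma_p$ and $\sigma_\infty$ form a weight.

  By Lemma~\ref{lem:area}, we may again assume in~\eqref{eq:planes} that $t$ is regular and $\Psi\ge B^\eps$. On all but a vanishing part of the area, we then have $\eta=B^{o(1)}$ and $\abs\xi=\Psi^{1/2+o(1)}$. So we get the main term
  \[
    \tau_\fin\tau_\infty B(\log B)^2\cdot\tfrac12\int f(\beta)\diff(F\cdot\beta)\diff(E\cdot\beta),
  \]
  where $\beta$ runs over the classes with $L\cdot\beta=1$ that are nonnegative on $D$, $E$, and $F$. On these classes, $\beta\in W_2$ implies $C_e\cdot\beta>0$ by~\eqref{eq:type3}. By Lemma~\ref{lem:cones}, this proves~\eqref{eq:weighted} for $f$ supported in $W_2$.

  Finally, $m_1>z$ implies that $W_1$ and $W_2$ cover $\Eff(X)^\vee-\{0\}$. Proposition~\ref{prop:lines} and Lemma~\ref{lem:patching} complete the proof.
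\end{proof}

\begin{remark}
  In type II, the restriction $k\le4$ enters only through Lemma~\ref{lem:average}. For $k=5,6,7$, one would need a version of Matthiesen's theorem~\cite{Matthiesen} that also records the sizes of the divisors.
\end{remark}

\section{Integral Points on Quadric Bundles}\label{sec:quadrics}

We begin with a version of Duke's theorem that is uniform in the quadratic form. The deduction from Waldspurger's formula and subconvexity is the known one~\cite{CU,ELMV}; a uniform statement for definite forms appears in~\cite[Appendix~C]{KWY}. We need indefinite forms and large real regions as well.

Let $q$ be a nondegenerate ternary quadratic form with integral matrix, and let $N$ be a multiple of $2\det q$ exceeding the absolute values of its coefficients. Let $n$ be an integer such that $K=\QQ(\sqrt{-n\det q})$ is a quadratic field. Denote by $\chi$ the character of $K$, and by $n_0$ the largest divisor of $n$ prime to $N$. The quadric $W$ given by $q(y)=n$ carries the Leray measures $\mu_v$, and $W(\bA)$ carries
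\[
  \mu=L(1,\chi)\,\mu_\infty\prod_p\Bigl(1-\frac{\chi(p)}p\Bigr)\mu_p.
\]
Let $\Phi=\prod_v\Phi_v$, where $\Phi_p$ is the indicator function of a union of classes modulo $N$ in $\ZZ_p^3$. Suppose that $\Phi_\infty\ge0$ is smooth, is supported in $\abs y\le Y$, and has $j$-th derivatives $O_j((N/Y)^j)$.

\begin{lemma}\label{lem:duke}
  There are absolute constants $A,\kappa>0$ such that
  \[
    \sum_{y\in W(\QQ)}\Phi(y)=\mu(\Phi)+\mu'+O_\eps\bigl(N^AY\abs n^\eps n_0^{-\kappa}\bigr).
  \]
  Here $\abs{\mu'}\le\mu(\Phi)$, and $\mu'=0$ if $\chi$ is ramified at a prime not dividing $N$.
\end{lemma}

\begin{proof}
  All exponents $O(1)$ in this proof are absolute. We may assume that $\Phi$ does not vanish on $W(\bA)$. By the Hasse principle, there is a point $y_0\in W(\QQ)$. The group $\bG=\mathrm{SO}(q)$ is the projective group of a quaternion algebra, and the stabilizer $\bT$ of $y_0$ is the anisotropic torus split by $K$. By Witt's theorem, $\bG(\QQ)$ and $\bG(\bA)$ act transitively on $W(\QQ)$ and $W(\bA)$.

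  The function $\Theta(g)=\sum_{y\in W(\QQ)}\Phi(g^{-1}y)$ on $[\bG]=\bG(\QQ)\backslash\bG(\bA)$ is smooth, has compact support, and is invariant under the principal congruence subgroup of level $N$. Give $[\bG]$ and $[\bT]$ their invariant probability measures. Both groups have Tamagawa number~$2$, so unfolding gives
  \begin{equation}\label{eq:unfolding}
    \int_{[\bG]}\Theta\varphi=\int_{W(\bA)}\Phi(y)P_y(\varphi)\diff\mu(y),\qquad P_{g^{-1}y_0}(\varphi)=\int_{[\bT]}\varphi(ug)\diff u
  \end{equation}
  for automorphic forms $\varphi$. The constants contribute $\mu(\Phi)$ to $\Theta(1)$. The only other character of $[\bG]$ with a nonzero period is the composition of $\chi$ with the spinor norm. Its contribution $\mu'$ has the stated properties. It remains to bound $\Theta_0(1)$, where $\Theta_0$ is the projection of $\Theta$ orthogonal to the characters.

  \emph{Periods.} Let $\varphi=\bigotimes\varphi_v$ be a unit vector of level $N$ in a cuspidal representation $\pi$, with a fixed weight at $\infty$. Let $\lambda\ge1$ bound this weight and the Casimir eigenvalue. We combine Waldspurger's formula~\cite[Proposition~7]{Wald} with Siegel's theorem and the lower bound for $L(1,\pi,\mathrm{Ad})$ of~\cite{HL}. This gives
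  \[
    \abs{P_y(\varphi)}^2\ll(N\lambda)^{O(1)}\abs n^\eps\,\frac{\abs{L(\frac12,\pi)L(\frac12,\pi\otimes\chi)}}{\abs{d_K}^{1/2}}\prod_{v\mid Nn\infty}I_v,
  \]
  where $d_K$ is the discriminant of $K$ and $I_v=\int\abs{\langle\pi_v(u)\varphi_v,\varphi_v\rangle}\diff u$. The integral is over the stabilizer of $y_v$. Its measure is the standard one at $\infty$, and it gives volume~$1$ to the image of the units of $K\otimes\QQ_p$ at a prime $p$. If $\bG$ is split, the same bound holds for unitary Eisenstein series by Hecke's formula. Here $\varphi$ is normalized in the induced representation, and the usual lower bound for Dirichlet $L$-functions on the $1$-line replaces~\cite{HL}.

  The local components are tempered up to the exponent $\vartheta=7/64$~\cite{KS}. For $v\mid N\infty$, the bound for matrix coefficients by a power of Harish-Chandra's function thus gives $\prod I_v\ll N^{O(1)}$. This is uniform in $y$, because an element of a split torus moves every point of the tree or of the hyperbolic plane by at least its translation length.

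  Let $p\nmid N$. Write $y_p=p^iy'$ with $y'$ primitive, so that $v_p(n)=2i+v_p(d_K)+2c$ with $c\ge0$. The vertex of the tree fixed by $\bG(\ZZ_p)$ is at distance $c$ from the vertex, edge, or apartment preserved by the torus. The elements moving it by a distance $l$ have measure $O(p^{l/2-c})$ if $l\le2c$, and $O(1)$ if $l>2c$. Their matrix coefficient is $O((1+l)p^{-l(1/2-\vartheta)})$. Hence $I_p\ll(1+c)^2p^{-c(1-2\vartheta)}$.

  By Michel and Venkatesh~\cite[Theorem~1.1]{MV}, we have $L(\frac12,\pi\otimes\chi)\ll(N\lambda)^{O(1)}\abs{d_K}^{1/2-2\kappa}$ for an absolute $\kappa>0$, which we take to be at most $1/8$. Altogether,
  \begin{equation}\label{eq:period}
    P_y(\varphi)\ll(N\lambda)^{O(1)}\abs n^\eps(n_0/m^2)^{-\kappa},\qquad m=\prod_{p\nmid N}p^{i}.
  \end{equation}

  \emph{Summation.} After scaling by $\abs n^{-1/2}$, a real linear map of distortion $N^{O(1)}$ carries $W(\RR)$ to one of the quadrics $y_1^2+y_2^2\pm y_3^2=\pm1$. Suppose first that $\Phi_\infty$ is supported in a fixed compact subset of this quadric, with derivatives of size $N^{O(1)}$. The part of the support of $\Phi$ with a given $m$ has $\mu$-measure $\ll N^{O(1)}\abs n^{1/2+\eps}/m$. By~\eqref{eq:unfolding} and~\eqref{eq:period}, the spectral coefficients of $\Theta_0$ are $\ll(N\lambda)^{O(1)}\abs n^{1/2+\eps}n_0^{-\kappa}$. Applying this to derivatives of $\Phi_\infty$ gains any fixed power of $\lambda$. The spectrum of level $N$ up to $\lambda$ has size $(N\lambda)^{O(1)}$, so
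  \[
    \norm{\Theta_0}_2\ll N^{O(1)}\abs n^{1/2+\eps}n_0^{-\kappa}.
  \]

  In general, $\Phi_\infty$ is supported in a ball of radius $R=N^{O(1)}Y\abs n^{-1/2}$ on the standard quadric. On a hyperboloid, take polar coordinates. Cut the hyperbolic radius $l$ smoothly into unit intervals, and cut the angle into intervals of length $e^{-\abs l}$. This writes $\Phi_\infty$ as a sum of $O(R)$ translates under $\bG(\RR)$ of functions of the kind just treated. Translation preserves the $L^2$-norm, so
  \[
    \norm{\Theta_0}_2\ll N^{O(1)}Y\abs n^\eps n_0^{-\kappa}.
  \]
  The same bound holds for the derivatives of $\Theta_0$ of any fixed order. The volume of our arithmetic quotient is at most $N^{O(1)}$, and its injectivity radius at the identity is at least $N^{-O(1)}$. Sobolev's inequality now bounds $\Theta_0(1)$ as claimed.
\end{proof}

Let $(X,D)$ be of type IV, with the equation of Lemma~\ref{lem:equation}, and put $b=\delta\Delta$. The curve $y^2=\Delta(t)$ has genus at least $2$. By Faltings's theorem~\cite{Faltings}, $\Delta(t)$ is a square for only finitely many $t$. Let $V\subset U$ be the complement of these fibers and of those with $b(t)=0$. We sum only over the remaining $t$.

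Let $\theta$ be the Leray form of the fiber, and choose $\norm\theta_p=1$ on $\Omega_p$. Then $\sigma_p(t)$ is the usual $p$-adic density. Let $\chi_t$ be the character of $\QQ(\sqrt{\Delta(t)})$, and set
\[
  \fS(t)=L(1,\chi_t)\prod_p\Bigl(1-\frac{\chi_t(p)}p\Bigr)\sigma_p(t).
\]

\begin{lemma}\label{lem:series}
  We have $\sum_{T\le T_0}\fS(t)^4\ll T_0^2$. For continuous functions $g$ on $\PP^1(\RR)$,
  \[
    \sum_{T\le T_0}g(t)\fS(t)=\Bigl(\frac{\tau_\fin}2\int g\diff\tau_{\PP^1,\infty}+o(1)\Bigr)T_0^2.
  \]
\end{lemma}

\begin{proof}
  Let $p\notin\Sigma$. If $p\nmid b(t)$, then $\sigma_p(t)=1+\chi_t(p)/p$. Otherwise, $\sigma_p(t)=1+O(1/p)$. Indeed, for $p\nmid\delta(t)$ this is the density of a unimodular ternary form, and for $p\mid\delta(t)$ the affine quadric is smooth and irreducible modulo $p$. For $p\in\Sigma$, the function $\sigma_p$ is continuous where $b\ne0$. It is bounded, since the critical points of $X\to\PP^1$ are nondegenerate. In particular, $\fS(t)\ll T^{o(1)}$.

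  Let $a$ be squarefree with $\abs a\le T_0^{O(1)}$. By Weil's bound, the condition $\Delta(t)\in a\QQ^{\times2}$ excludes at least a third of the residue classes modulo each large prime $p\nmid a$. The large sieve gives
  \begin{equation}\label{eq:thin}
    \#\{t\mid T\le T_0,\ \Delta(t)\in a\QQ^{\times2}\}\ll T_0^{3/2+o(1)}.
  \end{equation}
  By~\cite[Proposition~2.2]{GS}, for fixed $A\ge1$ and all but $Q^{2/A}$ primitive characters of conductor at most $Q$, the value $L(1,\chi)$ is asymptotic to its Euler product over $p\le(\log Q)^A$. Take $Q=T_0^{\deg\Delta+1}$, $A=8(\deg\Delta+1)$, and $y=(\log Q)^A$. With~\eqref{eq:thin}, we obtain
  \[
    \fS(t)=(1+o(1))\prod_{p\le y}\sigma_p(t)
  \]
  for all but $O(T_0^{7/4+o(1)})$ values of $t$. The exceptions are negligible.

  For $p>P$, bound $\sigma_p$ from above and below by functions $\sigma_p^\pm=1+O(1/p)$ of $t$ modulo $p$ that agree with $\sigma_p$ when $p\nmid b(t)$. By Weil's bound, their means are $1+O(p^{-3/2})$. For $j\le4$, expand $\prod_{P<p\le y}(\sigma_p^\pm)^j$ as a sum over squarefree $y$-smooth moduli $m$, with terms of size $O(1)^{\omega(m)}/m$. The moduli $m>T_0^{1/10}$ contribute $o(1)$ by Rankin's trick, and $t$ equidistributes modulo the others. So these products have mean $1+O(P^{-1/2})+o(1)$. Hence $\prod_{P<p\le y}\sigma_p$ tends to $1$ in fourth mean as $P\to\infty$. Both claims now follow from~\eqref{eq:schanuel} and~\eqref{eq:fubini}.
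\end{proof}

\begin{proposition}\label{prop:quadrics}
  Formula~\eqref{eq:main} holds in type~IV if $r$ exceeds an absolute constant.
\end{proposition}

\begin{proof}
  Put $\xi_i=x_i/T^{r-a_i}$. Then $\theta=T^{r-2}\theta_\xi$, where $\theta_\xi$ is the Leray form of the fiber over $t/T$. The height is $H=T^r\psi(t,\xi)$, where $\psi$ is $(1+\abs\xi^2)^{1/2}$ times a smooth positive function on the ambient real $\PP^3$-bundle. Let $\varphi\ge0$ be a smooth function with compact support in $[0,\infty)$ that is constant near~$0$. It suffices to count points with the weight $\varphi(H/B)=\varphi(\psi/R)$, where $R=B/T^r$. Only fibers with $R\gg1$ contribute.

  \emph{The fibers.} Write $\Delta=\Delta_1\Delta_2$, where $\Delta_1$ divides $\delta$ and $\Delta_2$ is coprime to $\delta$. We may assume that $\Sigma$ contains $2$ and the primes dividing the resultant of $\delta$ and $\Delta_2$. Let $N_0$ be a large power of the product of the primes in $\Sigma$. The substitution $y=N_0(\delta x+\adj(A)\ell)$ turns the equation of the fiber into
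  \[
    y^\top A(t)y=n,\qquad n=-N_0^2\,\delta(t)\Delta(t).
  \]
  It turns $\Omega_t$ into a union of classes modulo $N_0^2\delta(t)$. The corresponding character is $\chi_t$.

  In what follows, exponents $O(1)$ are absolute; in particular, they do not depend on $r$. By Lemma~\ref{lem:equation}, the entries of $A$ have degree $O(1)$, and those of $\ell$ have degree $r+O(1)$. So Lemma~\ref{lem:duke} applies to $\Phi_\infty=\varphi(\psi/R)$ with $Y\ll RT^{r+O(1)}$, and with $N\ll T^{O(1)}$ equal to $N_0^2\abs{\delta(t)}$ times a power of $2$. Then $n_0$ is the part of $\Delta_2(t)$ prime to $\Sigma$. Since $\Delta_2$ is squarefree, Ridout's theorem~\cite{Ridout} gives
  \[
    n_0\gg T^{\deg\Delta_2-3}\ge T^{2r-7}.
  \]
  The error term of Lemma~\ref{lem:duke} is thus $\ll RT^{r+O(1)-2\kappa r}$. If $r$ exceeds an absolute constant, this is $O(RT^{r-3})=O(B/T^3)$, and its sum over $t$ is $O(B)$. By the product formula, the main term is
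  \[
    \mu(\Phi)=\frac B{T^2}\,\fS(t)\,J(t,R),\qquad J(t,R)=\frac1R\int\varphi(\psi/R)\abs{\theta_\xi}.
  \]

  \emph{The base.} In a ball of radius $R$, a quadric $y_1^2\pm y_2^2\pm y_3^2=c$ has Leray measure $O(R)$, uniformly in $c$ and in the center. Diagonalizing $A(t/T)$ therefore gives $J(t,R)\ll\abs{\delta(t/T)}^{-1/2}$. By~\eqref{eq:roth}, the sum of $\abs{\delta(t/T)}^{-2/3}$ over those $t$ with $T\le T_0$ that lie in a sector of angle $\eps$ is
  \[
    \ll\eps^{1/3}T_0^2+T_0^{4/3+o(1)}.
  \]
  By H\"older's inequality and Lemma~\ref{lem:series}, small sectors around the real zeros of $b$ contribute an arbitrarily small multiple of $B\log B$. So do the fibers with $R\le B^\eps$. The term $\mu'$ occurs only if $n_0$ is a square. Then $\Delta_2(t)$ lies in one of finitely many square classes. By the argument for~\eqref{eq:thin} and H\"older's inequality, these terms contribute $O(B)$.

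  For the remaining fibers,~\eqref{eq:volume} gives $J(t,R)=\sigma_\infty(t)\int_0^\infty\varphi+o(1)$. We sum over $T\le B^{(1-\eps)/r}$ using Lemma~\ref{lem:series} and~\eqref{eq:fubini}, and let $\eps\to0$. The weighted count is
  \[
    \Bigl(\frac1r\,\tau_\fin\tau_\infty\int_0^\infty\varphi+o(1)\Bigr)B\log B.
  \]
  Finally, $\alpha=1/r$ by Lemma~\ref{lem:cones}.
\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:types}, \ref{prop:lines}, \ref{prop:planes}, and~\ref{prop:quadrics}, together with Lemma~\ref{lem:bounded}.

\begin{remark}
  The fibers on which $\Delta(t)$ is a nonzero square can be accumulating. Such a fiber has Picard number $2$, and it can contain $\gg B\log B$ integral points of height at most $B$; see~\cite{XZ}.
\end{remark}

\end{document}
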